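\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\ep}{\varepsilon}
\newcommand{\ta}{\mathsf a}
\newcommand{\tb}{\mathsf b}

\title{Particle approximation of Vlasov equations with weakly singular forces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract.}
We give a short proof of the theorem of Hauray and Jabin on the mean field limit and the propagation of chaos for Newtonian particles with a force of size $1/|x|^\alpha$, $\alpha<1$, without cut-off. We control the density of the particles by applying Liouville's theorem to the long range part of their own field, and we treat all close encounters by a single estimate. In dimension $d\ge3$ this gives the whole theorem, under weaker assumptions. In dimension two it gives the whole theorem for $\alpha\le(\sqrt5-1)/2$, and an example shows that the original statement is false for larger $\alpha$.

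\section{Introduction}

\paragraph{The particle system.}
Let $d\ge2$. We consider $N$ particles with states $Z_i=(X_i,V_i)\in\R^{2d}$, governed by
\begin{equation}\label{ode}
\dot X_i=V_i,\qquad \dot V_i=\frac1N\sum_{j\ne i}F(X_i-X_j).
\end{equation}
A solution is a continuous trajectory along which each $F(X_i-X_j)$ is locally integrable in time and \eqref{ode} holds in integrated form. Its empirical measure is $\mu_N(t)=\frac1N\sum_i\delta_{Z_i(t)}$. A superscript $0$ denotes an initial value.

\paragraph{The force.}
We set $F(0)=0$, and assume that $F$ is $C^1$ away from the origin with
\begin{equation}\tag{$S^\alpha$}\label{S}
|F(x)|\le C_F|x|^{-\alpha},\qquad |\nabla F(x)|\le C_F|x|^{-1-\alpha}\qquad(x\neq0),
\end{equation}
where $0<\alpha<1$. The easier case $\alpha\le0$ is covered in Section~\ref{sec:neg}. No symmetry, sign or potential structure is assumed.

\paragraph{The Vlasov equation.}
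The expected limit of $\mu_N$ solves
\begin{equation}\label{vlasov}
\partial_tf+v\cdot\nabla_xf+(F*\rho)\cdot\nabla_vf=0,\qquad \rho(t,x)=\int f(t,x,v)\,dv.
\end{equation}
Given a bounded and compactly supported probability density $f^0$, we denote by $f$ the unique global solution that is bounded and compactly supported on finite time intervals. We measure convergence in the Wasserstein distance $W_1(\mu,\nu)$, the least value of $\int|z-z'|\,d\pi$ over couplings $\pi$ of $\mu$ and $\nu$.

\paragraph{Previous results for smooth or truncated forces.}
The limit for Lipschitz forces is due to Braun and Hepp \cite{BH} and Dobrushin \cite{Do}, among others. Singular forces with an $N$-dependent cut-off are treated in \cite{HJ,BP,LP}, and we do not consider them here. The survey \cite{Ja} describes the subject.

\paragraph{Previous results without cut-off.}
Hauray and Jabin proved the mean field limit under \eqref{S}, first for evenly spaced particles \cite{HJ07}. In \cite{HJ} they obtained a quantitative deterministic estimate under assumptions that independent random data satisfy when $d\ge3$. That estimate is our subject.

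Later works reach other forces for random initial data. Jabin and Wang \cite{JW} treat bounded forces, and Grass \cite{Gr} treats $1<\alpha\le4/3$ in dimension three. The duality method of Bresch, Duerinckx and Jabin \cite{BDJ} covers locally square integrable forces. It has been extended to the planar Coulomb force \cite{DJ} and, with a vanishing noise, to further singular forces \cite{NN}. These probabilistic results need more regularity of $f$, and they do not give the deterministic estimate of \cite{HJ}. We know of no other proof of that estimate.

\paragraph{Organization of the paper.}
Section~\ref{sec:results} states the results and compares the proof with that of \cite{HJ}. Section~\ref{sec:tools} contains the notation and three elementary lemmas. The deterministic theorem is proved in Section~\ref{sec:proof}, and the propagation of chaos in Section~\ref{sec:chaos}. Section~\ref{sec:disc} discusses the range of the parameters. The Appendix contains the two-dimensional counterexample, which is not used in the proofs of the convergence results.

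\section{Main results}\label{sec:results}

\subsection{The mean field limit and the propagation of chaos}

Define $\bar r>0$ by
\begin{equation}\label{rbar}
1+\bar r=\min\Bigl(\frac{d-1}{\alpha},\ \frac{2d-1}{1+\alpha}\Bigr).
\end{equation}

\begin{theorem}\label{thm:det}
Let $d\ge2$ and let $F$ satisfy \eqref{S}. Fix $0<\gamma<1$ and $0<r<\bar r$, and put $\ep=N^{-\gamma/(2d)}$. Assume that
\begin{itemize}
\item[i)] $\mu_N^0(B(z,\ep))\le C_\infty\ep^{2d}$ for all $z\in\R^{2d}$, and $\|f^0\|_\infty\le C_\infty$;
\item[ii)] $\mu_N^0$ and $f^0$ are supported in $B(0,R_0)$;
\item[iii)] $|Z_i^0-Z_j^0|\ge\ep^{1+r}$ for all $i\ne j$.
\end{itemize}
For each $T>0$ there are $C_0=C_0(d,\alpha,C_F,C_\infty,R_0,T)$ and $N_0$, depending in addition on $\gamma$ and $r$, such that for $N\ge N_0$ every solution of \eqref{ode} on $[0,T]$ satisfies
\begin{equation}\label{main}
W_1(\mu_N(t),f(t))\le e^{C_0t}\bigl(W_1(\mu_N^0,f^0)+\ep\bigr),\qquad0\le t\le T.
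\end{equation}
\end{theorem}

\begin{remark}\label{rem:range}
Theorem~1 of \cite{HJ} asserts \eqref{main}, with $2\ep$ in place of $\ep$, for
\[
r<r^*:=\frac{d-1}{1+\alpha}.
\]
The threshold $N_0$ is written there as $e^{C_1T}$ with $C_1$ depending on $T$, and the dependence of the constants on the support of $f^0$ is left implicit. Since $1+r^*=\frac{d+\alpha}{1+\alpha}<\frac{2d-1}{1+\alpha}$, we have
\[
r^*\le\bar r\quad\Longleftrightarrow\quad\alpha+\alpha^2\le d-1 .
\]
So Theorem~\ref{thm:det} contains that statement for every $\alpha<1$ when $d\ge3$, and for $\alpha\le(\sqrt5-1)/2$ when $d=2$. In the remaining case that statement is false, by Theorem~\ref{thm:counter} below.
\end{remark}

For random data we assume, as in \cite{HJ}, that \eqref{ode} has a solution for almost every initial configuration.

\begin{theorem}\label{thm:chaos}
Let $d\ge2$, let $F$ satisfy \eqref{S}, and let the $Z_i^0$ be independent, with a bounded and compactly supported density $f^0$. Suppose that $0<\gamma<1$ and $0<s<\gamma(1+\bar r)-2$. For each $T>0$ there are $C_0(f^0,F,T)$, $C_2(f^0)$ and $N_0(f^0,F,T,\gamma,s)$ such that, for $N\ge N_0$,
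\[
\PP\Bigl(\exists\,t\in[0,T]:\ W_1(\mu_N(t),f(t))\ge2e^{C_0t}N^{-\gamma/(2d)}\Bigr)\le C_2N^{-s}.
\]
\end{theorem}

\begin{remark}
Theorem~2 of \cite{HJ} concerns $d\ge3$, $\frac2{1+r^*}<\gamma<1$ and $0<s<\frac12\bigl(\gamma(1+r^*)-2\bigr)$. It is therefore contained in Theorem~\ref{thm:chaos}. The latter also applies when $d=2$ and $\alpha<1/2$, since then $\bar r>1$.
\end{remark}

\paragraph{Comparison with the proof in \cite{HJ}.}
Hauray and Jabin introduce a second solution of the nonlinear equation \eqref{vlasov}, whose initial datum is $\mu_N^0$ smoothed at scale $\ep$, and couple it to the particles by an optimal map for the distance $W_\infty$. They estimate two singular integrals over three regions of phase space, the last of which is divided again. They then close a system of time-discrete inequalities and conclude with a stability theorem of Loeper's type.

Here the auxiliary solution and the $W_\infty$ coupling are replaced by a count of volumes under the flow of a given field. The regions are replaced by one bound, Lemma~\ref{lem:cross}, in terms of the distance in phase space. What remains is Gronwall's lemma.

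Several ingredients come from \cite{HJ07,HJ}: thickening the particles at scale $\ep$, integrating the force over short time intervals, projecting on the relative velocity, and propagating the minimal distance with a kernel like our $k$. The final coupling argument is Dobrushin's \cite{Do}. Comparison with a regularized flow is central in \cite{BP,LP}, and integrating a singular force along trajectories is familiar from \cite{Pf}. For first order systems, a smoothed density and a short range sum are controlled together in \cite{NS}.

\subsection{A counterexample in dimension two}

\begin{theorem}\label{thm:counter}
Let $d=2$, $0<\alpha,\gamma<1$ and $\alpha\gamma(1+r)>1$. There are a force satisfying \eqref{S} and, for every $N$, a global solution of \eqref{ode}, such that $\mu_N^0$ satisfies i)--iii) with constants independent of $N$ and
\[
\limsup_{N\to\infty}\ \sup_{t\le T}W_1(\mu_N(t),f(t))=+\infty
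\]
for every $T>0$ and every bounded, compactly supported probability density $f^0$.
\end{theorem}

If $\alpha>(\sqrt5-1)/2$, then $\alpha(1+r^*)>1$. Theorem~\ref{thm:counter} then applies with some $r<r^*$ and $\gamma$ close to $1$, so the restriction in Remark~\ref{rem:range} cannot be removed.

\section{Notation, useful results and sketch of the proof}\label{sec:tools}

\subsection{Notation}

Norms are Euclidean and balls are open. In Sections~\ref{sec:tools} and~\ref{sec:proof}, the positive constants $C$ and $c$ depend only on $d,\alpha,C_F,C_\infty,R_0,T$, and $N$ is taken large in terms of these quantities and of $\gamma,r$.

\paragraph{The scales.} We set
\[
\delta=\ep^{1+r},\qquad\theta=\frac1{|\ln\ep|},\qquad h=\frac\ep\theta,\qquad\text{so that}\quad\delta\ll\ep\ll h\ll1 .
\]

\paragraph{The far field and the near field.}
Write $F=F_h+G$, where $F_h(x)=\min(1,|x|/h)^2F(x)$. Then $F_h$ is Lipschitz, with
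\begin{equation}\label{Fh}
|F_h(x)|\le C(|x|+h)^{-\alpha},\qquad|\nabla F_h(x)|\le C(|x|+h)^{-1-\alpha}.
\end{equation}
The remainder $G$ vanishes for $|x|\ge h$ and obeys the bounds \eqref{S} with a constant $C$. Given a solution of \eqref{ode}, we have $\dot V_i=E(t,X_i)+g_i$, where
\[
E(t,x)=\frac1N\sum_jF_h(x-X_j(t)),\qquad g_i=\frac1N\sum_{j\ne i}G(X_i-X_j).
\]
Let $\Phi_t$ be the flow, starting at time $0$, of the equation $\dot x=v$, $\dot v=E(t,x)$. This vector field is Lipschitz and divergence free, so $\Phi_t$ preserves Lebesgue measure.

\paragraph{The quantity to control.}
We measure the near field by
\[
\ell_i(t)=\frac1N\sum_{j\ne i}k(X_i(t)-X_j(t)),\qquad k(x)=\frac{\mathbf 1_{|x|\le h}}{|x|^\alpha(|x|+\delta)},\quad k(0)=+\infty .
\]

\subsection{Three lemmas}

\begin{lemma}\label{lem:pot}
Let $\nu$ be a probability measure on $\R^d$, and let $K>0$, $h'\ge0$. If $\nu(B(x,u))\le CK^d(u+h')^d$ for all $u>0$, then for $a\in\{\alpha,1+\alpha\}$,
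\[
\int(|x-y|+h')^{-a}\,d\nu(y)\le CK^a .
\]
\end{lemma}
\begin{proof}
Since $0<a<d$, the integral equals
\[
a\int_{h'}^\infty\nu(B(x,u-h'))\,\frac{du}{u^{1+a}}\le a\int_0^\infty\min(1,CK^du^d)\,\frac{du}{u^{1+a}}=CK^a.\qedhere
\]
\end{proof}

This gives all we need about $f$. Since $\rho$ is bounded and $1+\alpha<d$, the field $F*\rho$ is Lipschitz in $x$. Thus $f(t)$ is the image of $f^0$ under a measure preserving flow $\Psi_t$, and $\|f(t)\|_\infty\le C_\infty$. Let $K(t)-1$ be the largest speed in the support of $f$ up to time $t$. Then $\rho\le CK^d$, and Lemma~\ref{lem:pot} with $h'=0$ gives $|F*\rho|\le CK^\alpha\le CK$. By Gronwall's lemma $K\le C$ on $[0,T]$, and therefore
\begin{equation}\label{rho}
\rho(t,x)\le C,\qquad\int|x-y|^{-1-\alpha}\rho(t,y)\,dy\le C .
\end{equation}

\begin{lemma}\label{lem:near}
For $i\ne j$ we have
\[
|g_i|\le Ch\,\ell_i,\qquad|g_i-g_j|\le C(\ell_i+\ell_j)\bigl(|X_i-X_j|+\delta\bigr).
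\]
\end{lemma}
\begin{proof}
By the definition of $k$,
\begin{equation}\label{Gk}
|G(x)|\le Ck(x)(|x|+\delta)\le Chk(x),
\end{equation}
which proves the first bound. Next,
\begin{equation}\label{GG}
|G(x)-G(y)|\le C\bigl(k(x)+k(y)\bigr)\bigl(|x-y|+\delta\bigr).
\end{equation}
To see this we may assume that $0<|x|\le|y|$ and $|x|\le h$. Using the bound on $\nabla G$ if $|x-y|\le|x|/2$, and the bound on $G$ otherwise, we get
\[
|G(x)-G(y)|\le\frac C{|x|^\alpha}\min\Bigl(1,\frac{|x-y|}{|x|}\Bigr)\le\frac C{|x|^\alpha}\,\frac{|x-y|+\delta}{|x|+\delta}.
\]
In $g_i-g_j$, apply \eqref{GG} to $G(X_i-X_m)-G(X_j-X_m)$ for each $m\ne i,j$, and \eqref{Gk} to the two remaining terms.
\end{proof}

\begin{lemma}\label{lem:cross}
Let $I=[s_0,s_1]$ have length at most $1$, and let $\zeta=(y,w):I\to\R^{2d}$ be continuous with $\dot y=w$. Suppose that $D=|\zeta(s_0)|>0$ and $|\zeta(s)-\zeta(s_0)|\le D/4$ on $I$. Then
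\[
\int_Ik(y(s))\,ds\le\frac{C\delta^{-\alpha}}D .
\]
\end{lemma}
\begin{proof}
We claim that $|y(s)|\ge\frac D4|s-s'|$ on $I$ for some $s'\in I$. If $|y(s_0)|\ge D/2$, then $|y|\ge D/4$ on $I$ and any $s'$ will do. Otherwise $|w(s_0)|\ge D/2$. The component of $y$ in the direction of $w(s_0)$ then has derivative at least $D/4$, and we take for $s'$ the time at which its modulus is least.

Since $k$ is a nonincreasing function of $|x|$, the integral is at most
\[
\frac8D\int_0^\infty\frac{du}{u^\alpha(u+\delta)}=\frac{C\delta^{-\alpha}}D.\qedhere
\]
\end{proof}

\subsection{Sketch of the proof}

Suppose that the time integrals of the $\ell_i$ are small. Then the particles follow $\Phi_t$ up to an error of order $\ep$. As $\Phi_t$ preserves volume, their density stays bounded at scale $h$. This makes $E$ Lipschitz uniformly in $N$, which in turn keeps the particles at distance $c\delta$ from one another in phase space. Lemma~\ref{lem:cross} then applies to every pair. Summing over pairs shows that the time integrals of the $\ell_i$ are much smaller than we supposed, and the argument closes.

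\section{Proof of Theorem~\ref{thm:det}}\label{sec:proof}

\subsection{The bounds on the two fields}

\begin{prop}\label{prop:key}
Under the assumptions of Theorem~\ref{thm:det}, for $N$ large,
\[
\sup_{t\le T}\|\nabla E(t,\cdot)\|_\infty\le C,\qquad\max_i\int_0^T\ell_i\,dt\le\theta^2 .
\]
\end{prop}

\begin{proof}
Let $t_*$ be the largest time in $[0,T]$ such that, for every $i$,
\begin{gather}
|\Phi_s(z)-Z_i(s)|\le h\qquad\text{for all }s\le t_*\text{ and }z\in B(Z_i^0,\ep),\tag{H1}\label{H1}\\
\int_0^{t_*}\ell_i\,ds\le\theta.\tag{H2}\label{H2}
\end{gather}
Both conditions hold at time $0$, and a largest time exists by continuity and monotone convergence. In Steps 1 to 4 all times lie in $[0,t_*]$. By Lemma~\ref{lem:near} and \eqref{H2},
\begin{equation}\label{imp}
\int_0^{t_*}|g_i|\,ds\le Ch\theta=C\ep .
\end{equation}

\medskip\noindent{\sl Step 1. The density.}
For all $x,v\in\R^d$ and $a,b>0$,
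\begin{equation}\label{dens}
\mu_N(s)\bigl(B(x,a)\times B(v,b)\bigr)\le C(a+h)^d(b+h)^d .
\end{equation}
Indeed, suppose that $n$ particles lie in this set at time $s$. By \eqref{H1}, the $n$ corresponding balls $B(Z_i^0,\ep)$ are contained in $\Phi_s^{-1}\bigl(B(x,a+h)\times B(v,b+h)\bigr)$, a set of volume $C(a+h)^d(b+h)^d$. By i), no point belongs to more than $C_\infty N\ep^{2d}$ of these balls. Hence $n\ep^{2d}\le CN\ep^{2d}(a+h)^d(b+h)^d$, which is \eqref{dens}.

\medskip\noindent{\sl Step 2. The far field.}
Let $K(s)=1+\max_i\max_{u\le s}|V_i(u)|$. By \eqref{dens} with $v=0$ and $b=K$, Lemma~\ref{lem:pot} applies to the spatial marginal of $\mu_N(s)$, with $h'=h$. In view of \eqref{Fh},
\[
|E|\le CK^\alpha\le CK,\qquad|\nabla E|\le CK^{1+\alpha}.
\]
Together with \eqref{imp}, this gives $K(s)\le C+C\int_0^sK$. Therefore
\begin{equation}\label{lip}
K\le C,\qquad|\nabla E|\le C .
\end{equation}
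The equations for $\Phi_s(z)$ and $Z_i(s)$ differ only by the term $g_i$. Gronwall's lemma and \eqref{imp} thus improve \eqref{H1} to
\begin{equation}\label{H1b}
|\Phi_s(z)-Z_i(s)|\le C\ep\le h/2 .
\end{equation}

\medskip\noindent{\sl Step 3. The motion of a pair.}
Fix $i\ne j$, and let $\zeta=Z_i-Z_j$. By \eqref{lip} and Lemma~\ref{lem:near},
\[
|\dot\zeta|\le(C+\lambda)|\zeta|+\lambda\delta,\qquad\text{where }\lambda=C(\ell_i+\ell_j),\quad\int_0^{t_*}\lambda\le C\theta .
\]
Assumption iii) and Gronwall's lemma, run backward from $s$ to $0$, give $\delta\le|\zeta(0)|\le C(|\zeta(s)|+\theta\delta)$. Since $\theta\to0$,
\begin{equation}\label{sep}
|\zeta(s)|\ge c\delta .
\end{equation}
It follows that $|\dot\zeta|\le C(1+\lambda)|\zeta|$. On any interval $I=[s_0,s_1]$ of length at most $h$, we deduce
\[
|\zeta(s)-\zeta(s_0)|\le\bigl(e^{C(h+\theta)}-1\bigr)|\zeta(s_0)|\le\tfrac14|\zeta(s_0)| .
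\]
So Lemma~\ref{lem:cross} applies to every pair on every such interval.

\medskip\noindent{\sl Step 4. The near field.}
Fix $i$ and an interval $I$ as above, and put $D_j=|Z_i(s_0)-Z_j(s_0)|$. Since the speeds are bounded, only the indices in
\[
J=\{j\ne i:\ |X_j(s_0)-X_i(s_0)|<Ch\}
\]
contribute to $\ell_i$ during $I$. Let $m(u)=\frac1N\#\{j\in J:D_j<u\}$. By \eqref{sep}, $m(u)=0$ for $u\le c\delta$. By \eqref{dens} and the bound on the speeds, $m(u)\le Ch^d\min(1,u^d+h^d)$. As $d\ge2$,
\[
\frac1N\sum_{j\in J}\frac1{D_j}=\int_{c\delta}^\infty\frac{m(u)}{u^2}\,du\le C\Bigl(h^d+\frac{h^{2d}}\delta\Bigr).
\]
Multiplying by $C\delta^{-\alpha}$ bounds $\int_I\ell_i$, by Lemma~\ref{lem:cross}. We cover $[0,t_*]$ by at most $C/h$ such intervals and obtain
\begin{equation}\label{H2b}
\int_0^{t_*}\ell_i\,ds\le C\bigl(h^{d-1}\delta^{-\alpha}+h^{2d-1}\delta^{-1-\alpha}\bigr)\le\theta^2 .
\end{equation}
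The last inequality holds for large $N$ because $r<\bar r$ says exactly that both terms are positive powers of $\ep$, up to powers of $|\ln\ep|$.

\medskip\noindent{\sl Step 5. Continuation.}
Suppose that $t_*<T$. The points $Z_i(t_*)$ are distinct by \eqref{sep}. By continuity, Lemma~\ref{lem:cross} applies to every pair on a short interval starting at $t_*$, so the $\ell_i$ are integrable there. The improved bounds \eqref{H1b} and \eqref{H2b} then show that \eqref{H1} and \eqref{H2} persist beyond $t_*$, a contradiction. Hence $t_*=T$, and \eqref{lip} and \eqref{H2b} prove the proposition.
\end{proof}

\subsection{The estimate of $W_1(\mu_N,f)$}

Write an optimal coupling of $\mu_N^0$ and $f^0$ as $\sum_i\delta_{Z_i^0}\otimes\pi_i$, where the measures $\pi_i$ have mass $1/N$ and sum to $f^0$. Let $\Psi_t(z)=(x_t(z),v_t(z))$ be the flow that transports $f$, and set
\[
Q(t)=\sum_i\int|Z_i(t)-\Psi_t(z)|\,d\pi_i(z).
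\]
Then $Q(0)=W_1(\mu_N^0,f^0)$ and $W_1(\mu_N(t),f(t))\le Q(t)$. We split the difference of the accelerations as
\[
\dot V_i-\dot v_t=g_i+\bigl[E(t,X_i)-E(t,x_t)\bigr]+(E-F_h*\rho)(t,x_t)-(G*\rho)(t,x_t).
\]
By Proposition~\ref{prop:key} and Lemma~\ref{lem:near}, the first term has time integral at most $Ch\theta^2=C\ep\theta$, and the second is at most $C|X_i-x_t|$. By \eqref{rho}, the last is at most $Ch^{d-\alpha}$.

For the third term, \eqref{Fh} and \eqref{rho} give, for any $a,b\in\R^d$,
\[
\int|F_h(x-a)-F_h(x-b)|\,\rho\,dx\le|a-b|\,\sup_y\int|\nabla F_h(x-y)|\,\rho\,dx\le C|a-b| .
\]
The law of $x_t$ under $\sum_i\pi_i$ is $\rho(t,\cdot)$. So the total contribution of this term is
\begin{align*}
\int|E-F_h*\rho|\,\rho\,dx&\le\sum_j\iint\bigl|F_h(x-X_j)-F_h(x-x_t(z))\bigr|\,\rho\,dx\,d\pi_j(z)\\
&\le CQ(t).
\end{align*}
Adding the equation for the positions, we arrive at
\[
Q(t)\le Q(0)+C\bigl(\ep\theta+h^{d-\alpha}\bigr)+C_0\int_0^tQ(s)\,ds .
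\]
Since $d-\alpha>1$, the middle term is at most $\ep$ for large $N$. Gronwall's lemma gives \eqref{main}. \qed

\section{From the deterministic result to the propagation of chaos}\label{sec:chaos}

Define $r$ by $\gamma(1+r)=2+s$, so that $0<r<\bar r$. We check the assumptions of Theorem~\ref{thm:det} for independent data. Condition ii) holds almost surely. In this section the constants $C$ and $c$ depend only on $f^0$ and $d$.

\paragraph{The minimal distance.}
By a union bound over pairs, iii) fails with probability at most
\[
CN^2\ep^{2d(1+r)}=CN^{-s}.
\]

\paragraph{The density at scale $\ep$.}
Tile $\R^{2d}$ by cubes of side $\ep$. At most $CN^\gamma$ of them meet the support of $f^0$. The number $n$ of particles in a given cube is binomial, with mean at most $M=\|f^0\|_\infty N^{1-\gamma}$. Thus
\[
\PP(n\ge2M)\le e^{-2M}\,\mathbb E\,e^n\le e^{-(3-e)M}.
\]
A ball of radius $\ep$ meets at most $3^{2d}$ cubes. So i) holds with $C_\infty=2\cdot3^{2d}\|f^0\|_\infty$, outside an event of probability at most $CN^\gamma e^{-cN^{1-\gamma}}$.

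\paragraph{The initial distance.}
We use the following case of \cite[Theorem~2]{FG}. If $\nu$ is a compactly supported probability measure on $\R^q$, $q\ge3$, and $\nu_N$ is the empirical measure of $N$ independent samples, then
\[
\PP\bigl(W_1(\nu_N,\nu)\ge x\bigr)\le C\exp(-cNx^q)\qquad(0<x\le1),
\]
with constants depending only on $\nu$ and $q$. With $q=2d$ and $x=\ep$, we get $W_1(\mu_N^0,f^0)<\ep$ outside an event of probability at most $Ce^{-cN^{1-\gamma}}$.

\paragraph{Proof of Theorem~\ref{thm:chaos}.}
For large $N$, the three exceptional events have total probability at most $C_2N^{-s}$. Outside them, \eqref{main} gives $W_1(\mu_N(t),f(t))<2e^{C_0t}\ep$ on $[0,T]$. \qed

\section{Related discussions}\label{sec:disc}

\subsection{Nonpositive exponents}\label{sec:neg}

The statements of \cite{HJ} also make sense for $-1<\alpha\le0$. In that case \eqref{main} holds without assumption iii), by a part of the same proof.

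The bound $|F(x)|\le C(1+|x|)$ and Gronwall's lemma control the supports of $\mu_N$ and $f$ directly. Lemma~\ref{lem:pot} is needed only for $a=1+\alpha$. Define $t_*$ by \eqref{H1} alone, and omit Steps 3 and 4. As $G$ is bounded, \eqref{dens} gives $|g_i|\le Ch^d=o(\ep)$, which replaces \eqref{imp} and the bound on $g_i$ in the estimate of $Q$. Theorem~\ref{thm:chaos} follows for all $0<\gamma<1$ and $s>0$.

\subsection{The separation exponent in dimension two}

The argument in \cite{HJ} uses a time step $\ep^{r'}$ with $1<r<r'<r^*$. Such a choice is possible for $d\ge3$, but not for $d=2$, where $r^*<1$.

The first term in \eqref{H2b} suggests what can go wrong. Assumption i) allows a mass of order $\ep^{d-1}$ to pass within distance $\delta$ of a given pair of particles in unit time. When $\ep^{d-1}\delta^{-\alpha}\gg1$, the resulting tidal force can bring the pair extremely close together in phase space. If $F$ is even, the pair then accelerates itself. The Appendix makes this rigorous.

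Thus, for $d=2$, the condition $\alpha(1+r)<1$ is optimal, up to the endpoint, among conditions that do not involve $\gamma$. We do not decide the individual cases $\alpha\gamma(1+r)\le1\le\alpha(1+r)$. Our example also says nothing about odd forces.

\appendix
\section{Appendix: proof of Theorem~\ref{thm:counter}}

Write $X_i=(p_i,q_i)$, and call $q_i$ the height. The force will be horizontal, $F=(\varphi,0)$, with $\varphi$ even and supported in the unit ball. The heights are then affine functions of time.

If these functions are distinct, the horizontal forces are continuous in $(p_i)$ for almost every $t$. They are also dominated by the locally integrable function $C\sum_{i\ne j}|q_i-q_j|^{-\alpha}$. By Carath\'eodory's existence theorem, any horizontal data, prescribed at any time, then give a global solution.

We use the parameters
\[
\eta=N^{-1/4},\qquad\delta=N^{-\gamma(1+r)/4},\qquad\tau=\frac1{\ln N},\qquad\omega=N^{-3}.
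\]
For large $N$ we have $\delta\ll\eta\ll\tau$. By assumption, $\eta\delta^{-\alpha}$ is a positive power of $N$. Constants below are independent of $N$.

\medskip\noindent{\sl Step 1. The heights.}
There are three groups of particles.

The \emph{projectiles} are indexed by the triples of positive integers $(a_1,a_2,a_3)$ with $a_1,a_2\le1/(2\eta)$ and $a_3\le\tau/\eta$. Number them $m=1,\dots,n$ in lexicographic order, so that $n\le\tau\eta N$. Put
\[
v_m=1+\frac mn,\qquad u_m=a_2\eta,\qquad t_m=a_3\eta,\qquad q_m(t)=v_m(t-t_m).
\]

The two \emph{targets} $\ta$ and $\tb$ have constant heights $0$ and $\xi$, where $\xi>0$ is chosen in Step~3.

The remaining particles are \emph{spectators}. They start in $[5,10]^4$, at mutual distances at least $\eta$ and with distinct vertical velocities. A slightly perturbed grid achieves this, even for $N$ spectators. Up to time $3\tau$ they are too high to interact with the other two groups, and we ignore them.

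Since $\int_0^1|a+a't|^{-\alpha}dt\le C|a'|^{-\alpha}$, whatever the horizontal motions are, the modulus of the force on projectile $m$ has integral over $[0,3\tau]$ at most
\begin{equation}\label{kick}
\frac CN\Bigl(2+\sum_{l\ne m}|v_m-v_l|^{-\alpha}\Bigr)\le\frac{Cn}N\le\frac\eta4 .
\end{equation}
The same bound holds for the force that the projectiles exert on a target.

\medskip\noindent{\sl Step 2. The force.}
Fix three smooth functions on $\R$:
\begin{itemize}
\item $\chi\ge0$, even, supported in $[-1,1]$, with integral $1$;
\item $\psi$, even, supported in $\{5\le|s|\le15\}$, with $\psi(s)=s-10$ on $[6,14]$;
\item $\beta$, supported in $[1/5,1/2]$ and equal to $1$ on $[1/4,1/3]$.
\end{itemize}
Set
\[
A_q(t)=\frac{\delta^{-1-\alpha}}N\sum_m\chi\Bigl(\frac{q-q_m(t)}\delta\Bigr)\ge0 .
\]
Let $Y$ solve $\ddot Y=A_0Y$ with $Y(0)=\delta$ and $Y(2\tau+\omega)=0$. Solving backward from $2\tau+\omega$ shows that $Y$ exists and is positive, decreasing and convex before that time. Put $b=Y(2\tau)\le\delta$. Since $A_0$ vanishes after time $\tau+\delta$, we have $\dot Y(2\tau)=-b/\omega$.

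Each projectile contributes at least $\delta^{-\alpha}/(2N)$ to $\int A_0$, within the times $|t-t_m|\le\delta$. Hence every interval $I\subset[0,\tau]$ of length $\sigma=\tau^3$ satisfies $\sigma\int_IA_0\ge c\sigma^2\eta\delta^{-\alpha}\ge2$. For $0\le t\le\tau-2\sigma$, it follows that
\[
Y(t)\ge-\sigma\dot Y(t+\sigma)\ge\sigma\,Y(t+2\sigma)\int_{t+\sigma}^{t+2\sigma}A_0\ge2Y(t+2\sigma).
\]
Thus $b\le2^{-\lfloor(\ln N)^2/2\rfloor}$. In particular $b^{-\alpha}\ge N^7$ for large $N$.

For $x=(p,q)$, define
\[
\varphi_N(x)=\delta^{-\alpha}\psi(p/\delta)\,\chi(q/\delta)+b^{-\alpha}\beta(|x|/b).
\]
This function is even and is supported in $b/5\le|x|\le16\delta$. It satisfies \eqref{S} with a constant independent of $N$. Choose large integers $N_1<N_2<\cdots$ with $20\tau_{N_{j+1}}<b_{N_j}/5$, and let $\varphi=\sum_j\varphi_{N_j}$. The supports are disjoint, so $F=(\varphi,0)$ satisfies \eqref{S} with the same constant.

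For $N$ outside this sequence we use spectators only. From now on $N=N_j$, so that
\begin{equation}\label{local}
\varphi(x)=\varphi_N(x)\qquad\text{for }b/5\le|x|\le20\tau .
\end{equation}

\medskip\noindent{\sl Step 3. The solution up to time $2\tau$.}
Let $\mathcal K$ be the set of families of Lipschitz paths $(p_m)$ on $[0,2\tau]$ such that
\[
p_m(t_m)=-10\delta,\qquad|\dot p_m-u_m|\le\eta/4 .
\]
It is convex, and compact for the uniform norm. Its paths satisfy $|p_m+10\delta|\le|t-t_m|\le|q_m|$.

Consider a point $(p,q)$ with $|p|\le2\delta$ and $0\le q\le\delta$. Whenever $|q-q_m|\le\delta$, we have $|p_m+10\delta|\le2\delta$ and $p-p_m\in[6\delta,14\delta]$. In particular, the distance from this point to each projectile is always between $\delta$ and $20\tau$. By \eqref{local}, the projectiles exert there exactly the force $A_qp-H_q$, where
\[
H_q=\frac{\delta^{-1-\alpha}}N\sum_m\chi\Bigl(\frac{q-q_m}\delta\Bigr)(p_m+10\delta),\qquad|H_q|\le2\delta A_q .
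\]
Given $(p_m)\in\mathcal K$ and $0<\xi\le b/100$, define the paths of the targets by the linear problems
\begin{align*}
\ddot p_\ta&=A_0p_\ta-H_0,&p_\ta(0)&=0,&p_\ta(2\tau)&=0,\\
\ddot p_\tb&=A_\xi p_\tb-H_\xi,&p_\tb(0)&=\delta,&p_\tb(2\tau)&=b.
\end{align*}
Since $A_q\ge0$, they have unique solutions, which depend continuously on $(p_m)$. The maximum principle gives $|p_\ta|,|p_\tb|\le2\delta$.

The difference $y=p_\tb-p_\ta$ has the same boundary values as $Y$ on $[0,2\tau]$. For fixed $N$ it solves $\ddot y=A_0y+O(\xi)$, uniformly over $\mathcal K$. We can therefore fix $\xi$ so small that
\begin{equation}\label{yY}
|y-Y|\le\frac b4,\qquad|\dot y-\dot Y|\le\frac b{2\omega}\qquad\text{on }[0,2\tau].
\end{equation}
The distance between the targets then stays in $[3b/4,2\delta]$, where $\varphi$ vanishes. So the targets obey \eqref{ode}.

Now define new paths $\tilde p_m$ by integrating twice the force on projectile $m$ along the paths $(p_l),p_\ta,p_\tb$, with $\tilde p_m(t_m)=-10\delta$ and $\dot{\tilde p}_m(t_m)=u_m$. By \eqref{kick}, this maps $\mathcal K$ into itself. The map is continuous by dominated convergence. Schauder's theorem gives a fixed point, and hence a solution of \eqref{ode} on $[0,2\tau]$. We extend it to all later times by Carath\'eodory's theorem.

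\medskip\noindent{\sl Step 4. The initial data.}
Two projectiles are initially at distance at least $\eta/2$ in phase space. If their indices $a_2$ differ, this follows from their horizontal velocities. If their indices $a_3$ differ, it follows from $t_m=-q_m(0)/v_m$, which is a $2$-Lipschitz function of $(q_m(0),v_m)\in[-1,0]\times[1,2]$. If only their indices $a_1$ differ, then their vertical velocities differ by at least $2\eta$.

Particles from different groups have vertical velocities differing by at least $1$. So all initial distances are at least $\eta/2$, except that between the targets, which is at least $\delta$. This proves iii). It also proves i), since a ball of radius $\ep\ge\eta$ contains at most $C(\ep/\eta)^4=CN\ep^4$ particles.

Finally, the velocity of a target has mean at most $\delta/\tau$ in modulus on $[0,2\tau]$, and varies by at most $\eta/4$ by \eqref{kick}. The other initial coordinates are bounded by construction, so ii) holds.

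\medskip\noindent{\sl Step 5. The ejection of the targets.}
Suppose that both targets have speed at most $N^2$ throughout $[2\tau,2\tau+2\omega]$. They then move by at most $2/N$ during this interval. The projectiles have heights in $[\tau,6\tau]$ and, by \eqref{kick}, horizontal speeds at most $1$. Their distances to the targets therefore lie in $(16\delta,20\tau)$, where $\varphi=0$.

So the targets feel only each other. As $\varphi$ is even, both have the acceleration $\varphi(y,\xi)/N$, and $y$ is affine. We have $y(2\tau)=b$, and by \eqref{yY} the slope of $y$ lies between $-3b/(2\omega)$ and $-b/(2\omega)$. Hence $y$ falls from $3b/10$ to $b/4$ during a subinterval of length at least $\omega/30$. On that subinterval the acceleration equals $b^{-\alpha}/N\ge N^6$. The velocities change by at least $N^3/30>2N^2$, a contradiction.

Some particle thus has speed greater than $N^2$ at a time $t\le3\tau$. Testing against the $1$-Lipschitz function $|v|$ gives $W_1(\mu_N(t),f(t))\ge N-C$. Since $\tau\to0$ along the sequence $(N_j)$, the theorem follows. \qed

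\begin{thebibliography}{99}

\bibitem{BP} N.~Boers and P.~Pickl, On mean field limits for dynamical systems, \emph{J. Stat. Phys.} 164 (2016), 1--16.

\bibitem{BH} W.~Braun and K.~Hepp, The Vlasov dynamics and its fluctuations in the $1/N$ limit of interacting classical particles, \emph{Comm. Math. Phys.} 56 (1977), 101--113.

\bibitem{BDJ} D.~Bresch, M.~Duerinckx and P.-E.~Jabin, A duality method for mean-field limits with singular interactions, arXiv:2402.04695.

\bibitem{Do} R.~L.~Dobrushin, Vlasov equations, \emph{Funct. Anal. Appl.} 13 (1979), 115--123.

\bibitem{DJ} M.~Duerinckx and P.-E.~Jabin, A duality method for mean-field limits with singular interactions: The 2D Vlasov--Poisson equation and fluctuations, arXiv:2608.04104.

\bibitem{FG} N.~Fournier and A.~Guillin, On the rate of convergence in Wasserstein distance of the empirical measure, \emph{Probab. Theory Related Fields} 162 (2015), 707--738.

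\bibitem{Gr} P.~Grass, \emph{Microscopic derivation of Vlasov equations with singular potentials}, doctoral thesis, LMU Munich, 2019; arXiv:2105.06509.

\bibitem{HJ07} M.~Hauray and P.-E.~Jabin, $N$-particles approximation of the Vlasov equations with singular potential, \emph{Arch. Ration. Mech. Anal.} 183 (2007), 489--524.

\bibitem{HJ} M.~Hauray and P.-E.~Jabin, Particle approximation of Vlasov equations with singular forces: Propagation of chaos, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} (4) 48 (2015), 891--940. Statements are quoted from arXiv:1107.3821.

\bibitem{Ja} P.-E.~Jabin, A review of the mean field limits for Vlasov equations, \emph{Kinet. Relat. Models} 7 (2014), 661--711.

\bibitem{JW} P.-E.~Jabin and Z.~Wang, Mean field limit and propagation of chaos for Vlasov systems with bounded forces, \emph{J. Funct. Anal.} 271 (2016), 3588--3627.

\bibitem{LP} D.~Lazarovici and P.~Pickl, A mean field limit for the Vlasov--Poisson system, \emph{Arch. Ration. Mech. Anal.} 225 (2017), 1201--1231.

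\bibitem{NN} P.~T.~Nam and T.~T.~Nguyen, Propagation of chaos with singular potentials: A weighted duality approach, arXiv:2611.25687.

\bibitem{NS} Q.~H.~Nguyen and S.~Serfaty, Singular mean-field limits via a multiscale mollification metric, arXiv:2607.10686.

\bibitem{Pf} K.~Pfaffelmoser, Global classical solutions of the Vlasov--Poisson system in three dimensions for general initial data, \emph{J. Differential Equations} 95 (1992), 281--303.

\end{thebibliography}

\end{document}
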